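\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{A short proof of the $L^1$-type relaxation rates\\ for the Cahn--Hilliard equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otto, Scholtes, and Westdickenberg found the optimal rates at which a solution of the one-dimensional Cahn--Hilliard equation relaxes to a kink when the initial disturbance has finite first moment or finite excess mass. We give a short, self-contained proof that treats both cases at once. The idea is to discard a fixed interval containing every position of the kink. This costs only a sublinear error, and it replaces the duality arguments and the Schauder theory on a moving domain by Duhamel's formula on the line.
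\end{abstract}

\section{Introduction}

We consider the Cahn--Hilliard equation \cite{CH}
\begin{align}\label{ch}
u_t=\mu_{xx},\qquad \mu:=G'(u)-u_{xx},\qquad t>0,\quad x\in\R,
\end{align}
with initial data $u_0$ and a double-well potential $G$ such as $\frac14(1-u^2)^2$ (see Assumption~\ref{ass:G}). Among functions with limits $\pm1$ at $\pm\infty$, the energy
\[
E(u)=\int \tfrac12u_x^2+G(u)\dd x
\]
is minimized by the kink $v$, which solves $v_x=\sqrt{2G(v)}$ with $v(0)=0$, and by its translates $v_d:=v(\cdot-d)$. The minimal value is $e_*=\int_{-1}^1\sqrt{2G}$. The energy gap and the dissipation,
\[
\E:=E(u)-e_*\qquad\text{and}\qquad D:=\int\mu_x^2\dd x,
\]
are related by
\begin{align}\label{diff}
\dot\E=-D.
\end{align}

Write $f_d:=u-v_d$. At each time, let the \emph{shift} $c$ be any minimizer of $d\mapsto\norm{f_d}_2$, and set
\[
F_c(x):=\int_{-\infty}^xf_c\dd y\quad\text{for }x<c,\qquad F_c(x):=-\int_x^\infty f_c\dd y\quad\text{for }x>c.
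\]
The \emph{first moment} and the \emph{excess mass} of the disturbance are
\[
M:=\int\abs{F_c}\dd x\qquad\text{and}\qquad V:=\int\abs{f_c}\dd x.
\]
We write $\E_0$, $M_0$, $V_0$ for the initial values. Our aim is to prove the main result of Otto, Scholtes, and Westdickenberg \cite[Theorem~1.1]{OSW}.

\begin{theorem}\label{t:main}
Let $G$ satisfy Assumption~\ref{ass:G}, let $\epsilon>0$, and let $u$ be a solution of \eqref{ch} with
\begin{align}\label{eps}
\E_0\le 2e_*-\epsilon\qquad\text{and}\qquad\int(u_0-v)\dd x=0.
\end{align}
\begin{itemize}
\item[(i)] If $M_0<\infty$, then for all $t>0$
\[
M\lesssim M_0+1,\qquad \E\lesssim\min\Big\{\E_0,\frac{M_0^2+1}{t^{3/2}}\Big\},\qquad c^2\lesssim\min\Big\{M_0^{2/3}+1,\frac{M_0^2+1}{t}\Big\}.
\]
\item[(ii)] If $V_0<\infty$, then for all $t>0$
\[
V\lesssim V_0+1,\qquad \E\lesssim\min\Big\{\E_0,\frac{V_0^2+1}{t^{1/2}}\Big\},\qquad c^2\lesssim V_0^2+1.
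\]
\end{itemize}
The constants depend only on $G$ and $\epsilon$.
\end{theorem}

\begin{remark}[The hypotheses]
Assumption~\ref{ass:G} contains one condition, \eqref{growth}, that is not listed in \cite{OSW}. It holds whenever $G$ stays away from zero at infinity, and it serves only to bound $\norm{u}_\infty$, a bound that \cite{OSW} also uses. It cannot be dropped or weakened: for every potential that violates it, the theorem is false for some $\epsilon>0$ (Appendix~\ref{s:growth}). On the other hand, we do not need the monotonicity of $G$ on $[0,1]$ assumed in \cite{OSW}.
\end{remark}

\begin{remark}
In case (i) the proof also gives $V\lesssim(M_0+1)\,t^{-1/2}$ for $t\ge1$.
\end{remark}

\subsection{Remarks on the method}

We keep the outer loop of \cite{OSW}. An inequality of Nash type turns a bound on $M$ or $V$ into decay of $\E$, and this decay is fed back to bound $M$ or $V$. The difficulty lies in the second step. On large scales the kink imposes a Dirichlet condition on the disturbance, at the unknown position $c(t)$. For case (ii), the authors of \cite{OSW} solve a dual problem outside a region that closes in on $c(T)$ as $t\uparrow T$. To do so they develop Schauder estimates for a mixed second and fourth order operator on a half-line, and use them to treat the moving boundary. Case (i) has its own duality argument.

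Our observation is that there is no need to follow the kink. Suppose that $V\le R$ up to time $T$. Conservation of mass then confines the kink to the fixed window $[-R,R]$, and this window is cheap in two ways:
\begin{itemize}
\item By the Cauchy--Schwarz inequality and the energy bound, it contributes at most $O(R^{1/2})$ to $V$.
\item At its ends, $\abs\mu\lesssim R^{1/2}D^{1/2}$. So moving the Dirichlet condition from $c(t)$ to $\pm R$ also costs only a factor $R^{1/2}$.
\end{itemize}
Outside the window, odd reflection gives an equation with constant coefficients on the whole line, and Duhamel's formula yields $V\lesssim V_0+R^{3/4}$. Choosing $R\sim1+\sup V$ closes the loop. The same computation with $R\sim1+\sup M^{1/3}$ proves case (i).

Since $G$ is only $C^2$, the nonlinearity is not quadratically small; it merely has a small Lipschitz constant near the wells. We absorb it in a seminorm built from $L^1$ norms of differences. The required linear estimate is an elementary instance of maximal regularity in Besov spaces, in the spirit of Da Prato and Grisvard \cite{DG}, and we prove it directly.

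Several other ingredients are borrowed. The product form of the kernel and its use together with odd reflection appear in \cite{OSW}. The $H^1$ bound in Lemma~\ref{l:static} is due to Otto and Westdickenberg \cite[Lemma~1.3]{OW}, and the pointwise bound on $\mu$ is a variant of their estimates. We prove that lemma from scratch, using the trick of Modica and Mortola \cite{MM} and Bogomol'nyi's factorization \cite{B}. The decay of the energy comes from Nash's Fourier argument \cite{N}, in the time-dependent form introduced by Schonbek \cite{S}.

\subsection{Previous results and optimality}

Small, localized perturbations of the kink were studied by Bricmont, Kupiainen, and Taskinen \cite{BKT}, by Carlen, Carvalho, and Orlandi \cite{CCO}, and by Howard \cite{H}. Otto and Westdickenberg \cite{OW} replaced smallness by the energy bound in \eqref{eps} and a finite $\dot H^{-1}$ distance. Theorem~\ref{t:main} is the $L^1$ counterpart of their result; the optimality of its rates is discussed in \cite{OW,OSW}.

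The duality method of \cite{OSW} was later extended to two transition layers by Biesenbach, Schubert, and Westdickenberg \cite{BSW}, again with Schauder estimates, and to the Mullins--Sekerka flow by Otto, Schubert, and Westdickenberg \cite{OScW}. Recently Kwon and Shim \cite{KS} proved orbital stability for perturbations that are small in $L^2$, for potentials near the quartic one. They too use a differentiable shift and Duhamel's formula for a far-field operator, but their theorem gives no rates and does not cover large data.

\subsection{Conventions and organization}

\begin{assumption}\label{ass:G}
The potential $G\in C^2(\R)$ is even, vanishes at $\pm1$, and is positive elsewhere. Moreover $a:=G''(1)>0$ and
\begin{align}\label{growth}
\int_1^\infty\sqrt{2G(y)}\dd y\ge e_*.
\end{align}
\end{assumption}

A \emph{solution} is a function $u$ with $u-v\in C([0,\infty);H^1(\R))$ that satisfies \eqref{ch} in distributions and \eqref{diff} in integrated form. Then $\mu\in H^1(\R)$ for almost every $t$, and statements about $\mu$ or $D$ refer to such times. Integrals of $u_0-v$ may be improper in case (i). We will often use $\E\le\E_0\lesssim1$ and the fact that, for some $\lambda>0$,
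\begin{align}\label{tails}
\abs{v(x)-\sgn x}+\abs{v_x(x)}+\abs{v_{xx}(x)}\lesssim e^{-\lambda\abs x}.
\end{align}

\begin{notation}
We write $A\lesssim B$ or $A=O(B)$ if $\abs A\le CB$ with $C$ depending only on $G$ and $\epsilon$, and $A\sim B$ if $A\lesssim B\lesssim A$. The norm of $L^p(\R)$ is $\norm\cdot_p$, and $A\wedge B:=\min\{A,B\}$. To treat both cases together, we set
\[
(k,X):=(1,M)\quad\text{in case (i)},\qquad (k,X):=(0,V)\quad\text{in case (ii)}.
\]
\end{notation}

Section~\ref{s:relax} proves the theorem, given one linear estimate. That estimate is proved in Section~\ref{s:para}.

\section{Relaxation under bounded first moment or excess mass}\label{s:relax}

Throughout this section we assume \eqref{eps} and $X_0<\infty$.

\subsection{Parabolic estimates}

Let $\norm\psi_{(0)}:=\norm\psi_1$, and let $\norm\psi_{(1)}:=\norm\Psi_1$ if $\psi=\Psi_x$ with $\Psi\in L^1$. We fix the exponents
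\[
s:=\frac18,\qquad\beta:=\frac{k+s}2,
\]
and define
\[
[\psi]:=\sup_{h\in\R}\frac{\norm{\Delta_h\psi}_1}{(1+\abs h)^s},\qquad\text{where }\Delta_h\psi:=\psi(\cdot+h)-\psi.
\]
Clearly $[\psi]\le2\norm\psi_1$, and $[\Phi(\psi)]\le\delta[\psi]$ if $\Phi$ is $\delta$-Lipschitz.

\begin{proposition}\label{p:lin}
Let $w\in C([0,T];L^2)$ and $N,Q\in L^2((0,T)\times\R)$ satisfy
\begin{align}\label{lin}
w_t-aw_{xx}+w_{xxxx}=N_{xx}+Q_x\qquad\text{on }(0,T)\times\R.
\end{align}
Then, with a constant independent of $T$,
\[
\sup_{t\le T}\Big(\norm w_{(k)}+t^\beta[w]\Big)\lesssim\norm{w(0)}_{(k)}+\sup_{t\le T}t^\beta[N]+\Big(\int_0^T(1+t)^{2\beta}\norm Q_1^2\dd t\Big)^{1/2}.
\]
\end{proposition}

\subsection{Nonlinear ingredients and proof of Theorem \ref{t:main}}

The first lemma concerns a fixed time and uses only the energy bound.

\begin{lemma}[Energy and dissipation estimates]\label{l:static}
We have $\norm u_\infty\lesssim1$ and
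\begin{align}
\norm{f_c}_\infty^2\lesssim\norm{f_c}_{H^1}^2&\lesssim\E,\label{coerc}\\
\mu(x)^2&\lesssim(1+\abs{x-c})\,D&&\text{for all }x\in\R,\label{mu}\\
\E&\lesssim r^2D+V^2/r&&\text{for all }r\ge1.\label{nash}
\end{align}
\end{lemma}

The second shows that the quantities we want to estimate are finite, and that they control the shift.

\begin{lemma}[Finiteness and the shift]\label{l:finite}
The quantities $X$ and $t^{k/2}V$ are bounded on bounded time intervals. Moreover,
\begin{align}\label{shift}
\abs c\le\tfrac12V\quad\text{in case (ii)},\qquad\abs c\le\norm{F_c}_\infty\lesssim(M\E)^{1/3}\quad\text{in case (i)}.
\end{align}
\end{lemma}

Now fix $T\ge1$ and define
\begin{align}\label{R}
\Lambda:=1+\sup_{0\le t\le T}X+\sup_{1\le t\le T}t^{k/2}V,\qquad R:=K\Lambda^{1/(2k+1)}.
\end{align}
Here $K\ge1$ is a large constant depending only on $G$ and $\epsilon$. By \eqref{shift} we may choose it so that
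\begin{align}\label{confined}
\abs c\le R/4\qquad\text{on }[0,T].
\end{align}

\begin{lemma}[Decay in terms of $R$]\label{l:decay}
On $(0,T]$ we have
\begin{align}\label{decay}
\E\lesssim\Big(1\wedge\frac{R^4}t\Big)^{k+1/2},\qquad\text{and}\qquad\int_0^T(1+t)^{2\beta}D\dd t\lesssim R^{8\beta}.
\end{align}
\end{lemma}

The core of the proof is the following bound. Its point is that the exponent of $R$ is less than $2k+1$.

\begin{proposition}[Window argument]\label{p:window}
We have $\Lambda\lesssim X_0+R^{2k+3/4}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $R^{2k+1}\sim\Lambda<\infty$, Proposition~\ref{p:window} and Young's inequality give $\Lambda\lesssim X_0+1$, uniformly in $T$. This is the bound on $M$ or $V$. The bounds on $\E$ follow from \eqref{diff} and \eqref{decay}, because $R^{4k+2}\sim\Lambda^2$. Inserting these bounds in \eqref{shift} gives those on $c$.
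\end{proof}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma \ref{l:static}]
\step{Step 1: Rough shape of $u$.}
Since $\frac12u_x^2+G(u)\ge\sqrt{2G(u)}\abs{u_x}$, each passage of $u$ through an interval of values $(y_1,y_2)$ costs energy at least $\int_{y_1}^{y_2}\sqrt{2G}$. The total energy is at most $3e_*-\epsilon$. If $\abs u$ attains a value $y>1$, then $\int_1^y\sqrt{2G}\le e_*-\epsilon/2$, so \eqref{growth} gives $\norm u_\infty\lesssim1$.

Choose $\gamma\in(0,1)$ with $3\int_{-1+\gamma}^{1-\gamma}\sqrt{2G}>3e_*-\epsilon$, and let $z$ be the leftmost point where $u=1-\gamma$. Three passages through $(-1+\gamma,1-\gamma)$ are too expensive. Hence $u\le1-\gamma$ to the left of $z$ and $u\ge-1+\gamma$ to the right of $z$, and so $(u-\sgn(x-z))^2\lesssim G(u)$. If $v_d$ is the kink with $v_d(z)=u(z)$, we conclude that
\begin{align}\label{rough}
\norm{u-\sgn(\cdot-z)}_2+\norm{v_d-\sgn(\cdot-z)}_2\lesssim1.
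\end{align}

\step{Step 2: Two first order equations.}
Let $B(y):=\sgn(1-y^2)\sqrt{2G(y)}$. Then $B\in C^1(\R)$, $BB'=G'$, $B'(\pm1)=\mp\sqrt a$, and $v_x=B(v)$. The function $g:=u_x-B(u)$ satisfies $\E=\frac12\norm g_2^2$, and
\[
f_{dx}=p_1f_d+g,\quad f_d(z)=0,\qquad\qquad g_x=-p_2g-\mu,
\]
where $p_1:=\int_0^1B'(v_d+\theta f_d)\dd\theta$ and $p_2:=B'(u)$. Both coefficients are bounded. By \eqref{rough} and Chebyshev's inequality, $\sgn(x-z)\,p_i\le-\sqrt a/2$ outside a set of measure $O(1)$. We integrate the first equation outwards from $z$ and the second inwards from infinity. For $x\ge z$ this gives
\[
\abs{f_d(x)}\lesssim\int_z^xe^{-\sqrt a(x-y)/2}\abs{g(y)}\dd y,\qquad\abs{g(x)}\lesssim\int_x^\infty e^{-\sqrt a(y-x)/2}\abs{\mu(y)}\dd y,
\]
and the mirrored bounds hold for $x\le z$. By the definition of $c$ and Young's convolution inequality,
\begin{align}\label{chain}
\norm{f_c}_2\le\norm{f_d}_2\lesssim\norm g_2\lesssim\norm\mu_2.
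\end{align}
Since $f_{cx}=g+B(u)-B(v_c)$, we obtain \eqref{coerc}.

\step{Step 3: The bounds involving $D$.}
We have $\int\mu u_x\dd x=\int(G(u)-\frac12u_x^2)_x\dd x=0$. Integrating by parts on both sides of $c$ therefore yields
\[
2\mu(c)=\int\mu_x\,\big(u-\sgn(x-c)\big)\dd x=O(D^{1/2}),
\]
by \eqref{coerc}. Together with $\abs{\mu(x)-\mu(c)}^2\le\abs{x-c}D$, this gives \eqref{mu}. Finally, $\mu=G'(u)-G'(v_c)-f_{cxx}$ implies $\abs{\hat\mu(\xi)}\lesssim(1+\xi^2)V$. Splitting frequencies at $\abs\xi=1/r$, we find $\norm\mu_2^2\lesssim V^2/r+r^2D$. By \eqref{chain}, this proves \eqref{nash}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:finite}]
The function $f:=u-v$ solves \eqref{lin} with $Q=0$ and $N=G'(u)-G'(v)-af=O(\abs f)$. With the kernel $S_t$ of Section~\ref{s:para},
\begin{align}\label{duh0}
f(t)=S_t*f(0)+\int_0^t\partial_x^2S_{t-\tau}*N(\tau)\dd\tau.
\end{align}
In case (i), let $F:=\int_{-\infty}^xf\dd y$. Whenever $\int f\dd x=0$, we have $\norm{F-F_c}_1\lesssim1+c^2$ by \eqref{tails}. Hence $\norm{f(0)}_{(k)}<\infty$ in both cases.

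By \eqref{kernel}, $\norm{S_t*f(0)}_1\lesssim t^{-k/2}\norm{f(0)}_{(k)}$ and $\norm{\partial_x^2S_t}_1\lesssim t^{-1/2}$. Take absolute values in \eqref{duh0}, use $\abs N\lesssim\abs f$, and iterate, as in the proof of the singular Gronwall lemma. The remainder tends to zero uniformly because $f$ is bounded, and the resulting series shows that $t^{k/2}\norm f_1$ is bounded on bounded time intervals. Integrating \eqref{duh0} in $x$ now gives $\int f\dd x=0$. In case (i) it also gives
\[
F(t)=S_t*F(0)+\int_0^t\partial_xS_{t-\tau}*N(\tau)\dd\tau,
\]
so $\norm F_1$ is locally bounded in time. The same is true of $c$, since $\norm{v_c-v}_2\le2\norm f_2$. As $V\le\norm f_1+2\abs c$, the first claim follows.

For \eqref{shift}, note that $2c=\int(v-v_c)\dd x=\int f_c\dd x$, which equals $F_c(c-)-F_c(c+)$ in case (i). Moreover $\norm{F_c}_\infty^{3/2}\le\frac32\int\abs{F_c}^{1/2}\abs{f_c}\dd x\lesssim(M\E)^{1/2}$ by \eqref{coerc}.
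\end{proof}

\begin{proof}[Proof of Lemma \ref{l:decay}]
Apply \eqref{nash} with $r^2=t/t_0$, where $t_0\ge1$ is a large constant. For $t_0\le t\le T$ this gives $2\E\le tD+C\Lambda^2t^{-k-1/2}$, that is,
\[
\frac{\mathrm d}{\mathrm dt}(t^2\E)\lesssim\Lambda^2t^{1/2-k}.
\]
Integrating, and using $\E\lesssim1$ and $\Lambda^2\sim R^{4k+2}$, we obtain the first estimate. Since $0<2\beta<k+\frac12$, it implies the second:
\[
\int_0^T(1+t)^{2\beta}D\dd t\le\E_0+2\beta\int_0^T(1+t)^{2\beta-1}\E\dd t\lesssim R^{8\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:window}]
All times below lie in $[0,T]$. We treat the half-line $x>R$; the half-line $x<-R$ follows from the symmetry $u(x)\mapsto-u(-x)$.

\step{Step 1: A differentiable shift.}
The shift $c$ may jump, so we replace it by the position of the kink that has the same mass as $u$ in the window. Let $\phi(x):=1\wedge(R-\abs x)_+$ and $J(d):=\int\phi\,v_d\dd x$. For large $K$ we have $J'\le-1$ on $[-R/2,R/2]$. By \eqref{coerc},
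\[
\Big|\int\phi\,u\dd x-J(c)\Big|\lesssim(R\E)^{1/2},
\]
so the left-hand side is less than $R/4$ for large $K$. We now fix $K$. By \eqref{confined}, there is a unique $b=b(t)\in(-R/2,R/2)$ with $J(b)=\int\phi\,u\dd x$. It is absolutely continuous in time, and
\begin{align}\label{b}
\abs{b-c}\lesssim(R\E)^{1/2},\qquad\abs{\dot b}\le\Big|\int\phi_x\mu_x\dd x\Big|\lesssim D^{1/2}.
\end{align}

\step{Step 2: The equation outside the window.}
Let $\chi$ be a smooth cut-off function with $\chi=0$ for $x\le R$, $\chi=1$ for $x\ge R+1$, and $\chi,\chi_x,\chi_{xx}=O(1)$. Set $w:=\chi f_b$. For $x\ge R$, \eqref{tails} and \eqref{b} bound $v_b-v_c$ and its derivative by a multiple of $(R\E)^{1/2}e^{-\lambda(x-R/2)}$. With \eqref{coerc}, this gives
\begin{align}\label{compare}
\norm{f_b}_{H^1(R,\infty)}\lesssim\E^{1/2},\qquad\abs{w-f_c}\lesssim\E^{1/2}e^{-\lambda(x-R)}\quad\text{for }x\ge R.
\end{align}
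From $\partial_tf_b=\mu_{xx}+\dot b\,v_{bx}$ and $\mu=G'(u)-G'(v_b)-f_{bxx}$ we compute
\[
w_t-aw_{xx}+w_{xxxx}=N_{xx}+q,
\]
where
\begin{align*}
N&:=\chi\big(G'(u)-G'(v_b)-af_b\big)+2\chi_xf_{bx}+\chi_{xx}f_b,\\
q&:=\dot b\,\chi v_{bx}-2\chi_x\mu_x-\chi_{xx}\mu.
\end{align*}
For $\psi$ supported in $[R,\infty)$, let $\tilde\psi(x):=\psi(R+x)-\psi(R-x)$ be the odd reflection. Then $\tilde q=Q_x$ with $Q(x):=-\int_{R+\abs x}^\infty q\dd y$. Thus $\tilde w$ solves \eqref{lin} on the whole line, with right-hand side $\tilde N_{xx}+Q_x$. By \eqref{tails}, \eqref{b}, and \eqref{mu}, we have $\abs Q\lesssim(RD)^{1/2}e^{-\lambda\abs x}$. Hence \eqref{decay} yields
\begin{align}\label{Q}
\Big(\int_0^T(1+t)^{2\beta}\norm Q_1^2\dd t\Big)^{1/2}\lesssim R^{1/2+4\beta}=R^{2k+3/4}.
\end{align}

\step{Step 3: The nonlinear term.}
Let $\Phi(y):=G'(1+y)-ay$, so that $\Phi(0)=\Phi'(0)=0$. Given $\delta\in(0,1)$, choose $\rho>0$ with $\abs{\Phi'}\le\delta$ on $[-\rho,\rho]$. Let $\Phi_\delta$ be the continuous function that equals $\Phi$ on this interval and is constant on either side of it. Then $\Phi_\delta$ is $\delta$-Lipschitz, and $\abs{\Phi(w)-\Phi_\delta(w)}\lesssim w^2/\rho^2$ because $w$ is bounded. For $x\ge R+1$,
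\[
\abs{N-\Phi(w)}=\abs{G'(v_b+w)-G'(v_b)-G'(1+w)}\lesssim\abs w\wedge\abs{1-v_b}\le\abs w^{3/4}\abs{1-v_b}^{1/4}.
\]
On $[R,R+1]$, both $N$ and $\Phi_\delta(w)$ are $O(\abs{f_b}+\abs{f_{bx}})$. So H\"older's inequality and \eqref{compare} give $\norm{N-\Phi_\delta(w)}_1\le C_\delta\,\E^{3/8}$, and therefore
\[
[\tilde N]\le2[N]\le2\delta[w]+C_\delta\,\E^{3/8}.
\]

We claim that $[w]\lesssim[\tilde w]$. For $h>0$, put $I(h):=\int_R^{R+h}\abs w\dd x$. Then
\[
\norm{\Delta_hw}_1\le I(h)+\norm{\Delta_h\tilde w}_1\qquad\text{and}\qquad I(h)\le\big(I(2h)-I(h)\big)+\norm{\Delta_h\tilde w}_1.
\]
The second inequality shows that the finite number $A:=\sup_{h>0}(1+h)^{-s}I(h)$ satisfies $2A\le2^sA+[\tilde w]$. The first then proves the claim.

Since $\beta\le\frac38(k+\frac12)$, \eqref{decay} gives $t^\beta\E^{3/8}\lesssim R^{4\beta}$. Altogether,
\begin{align}\label{Nest}
t^\beta[\tilde N]\lesssim\delta\,t^\beta[\tilde w]+C_\delta R^{2k+1/4}.
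\end{align}

\step{Step 4: Conclusion.}
Let $X^+:=\int_R^\infty\abs{F_c}\dd x$ in case (i) and $X^+:=\int_R^\infty\abs{f_c}\dd x$ in case (ii). By \eqref{compare},
\[
\norm{\tilde w}_{(k)}=2X^++O(1).
\]
Also $[\tilde w]\lesssim V+1$, so $\sup_{t\le T}t^\beta[\tilde w]$ is finite by Lemma~\ref{l:finite}. We insert \eqref{Q} and \eqref{Nest} in Proposition~\ref{p:lin} and fix $\delta$ small enough to absorb this supremum. The result is
\begin{align}\label{ext}
\norm{\tilde w}_{(k)}+t^\beta[\tilde w]\lesssim X_0+R^{2k+3/4}\qquad\text{on }[0,T].
\end{align}
In particular $X^+$ obeys the required bound.

The window itself contributes less. By \eqref{coerc}, \eqref{decay}, and \eqref{shift},
\[
t^{k/2}\int_{-R}^R\abs{f_c}\dd x\lesssim(R\,t^k\E)^{1/2}\lesssim R^{2k+1/2},\qquad\text{and in case (i)}\quad\int_{-R}^R\abs{F_c}\dd x\lesssim R^2.
\]

It remains to bound $t^{1/2}\int_R^\infty\abs{f_c}\dd x$ in case (i), for $t\ge1$. The average of $\tilde w(\cdot+h)$ over $0<h<t^{1/2}$ has $L^1$ norm at most $2t^{-1/2}\norm{\tilde w}_{(1)}$, and its $L^1$ distance from $\tilde w$ is $O(t^{s/2}[\tilde w])$. With \eqref{compare} and \eqref{decay}, we get
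\[
t^{1/2}\int_R^\infty\abs{f_c}\dd x\lesssim\norm{\tilde w}_{(1)}+t^\beta[\tilde w]+R^2,
\]
and \eqref{ext} completes the proof.
\end{proof}

\section{Proof of the parabolic estimates}\label{s:para}

Let $S_t$ be the kernel with Fourier transform $e^{-t(a\xi^2+\xi^4)}$, and let $m(t):=t^{-1/2}\wedge t^{-1/4}$. Then $S_t$ is the convolution of two fixed Schwartz functions, dilated to the widths $t^{1/2}$ and $t^{1/4}$ with their $L^1$ norms preserved. Putting all derivatives on the wider factor, whose width is $1/m$, we obtain
\begin{align}\label{kernel}
\norm{\partial_x^jS_t}_1\lesssim m^j,\qquad[\partial_x^jS_t]\lesssim m^{j+s},\qquad\norm{\partial_x^{j+1}S_t*N}_1\lesssim m^{j+1}(1+t)^{s/2}[N]
\end{align}
for $j=0,1,2$. The second bound uses $\norm{\Delta_h\psi}_1\le2\norm\psi_1\wedge\abs h\norm{\psi_x}_1$. The third uses $\norm{\psi*N}_1\le[N]\int\abs{\psi(h)}(1+\abs h)^s\dd h$, which holds when $\int\psi=0$.

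\begin{proof}[Proof of Proposition \ref{p:lin}]
It suffices to estimate $w$ at time $T$. Duhamel's formula reads
\[
w(T)=S_T*w(0)+\int_0^T\partial_x^2S_{T-t}*N\dd t+\int_0^T\partial_xS_{T-t}*Q\dd t=:w_1+w_2+w_3.
\]
We write $\tau:=T-t$.

\step{Term $w_1$.}
By \eqref{kernel}, $\norm{w_1}_{(k)}\lesssim\norm{w(0)}_{(k)}$ and $[w_1]\lesssim m(T)^{k+s}\norm{w(0)}_{(k)}\le T^{-\beta}\norm{w(0)}_{(k)}$.

\step{Term $w_2$.}
By homogeneity we may assume $[N]\le t^{-\beta}$. Since $m(\tau)^{2-k}(1+\tau)^{s/2}\lesssim\tau^{\beta-1}$ and $0<\beta<1$,
\[
\norm{w_2}_{(k)}\lesssim\int_0^T\tau^{\beta-1}t^{-\beta}\dd t\lesssim1.
\]
Next, \eqref{kernel} gives $\norm{\Delta_h\partial_x^2S_\tau*N}_1\lesssim\kappa(\tau)\,t^{-\beta}$, where
\[
\kappa(\tau):=\tau^{-1/2}\quad\text{for }\tau\le1,\qquad\kappa(\tau):=\big(1\wedge\abs h\tau^{-1/2}\big)\,\tau^{s/2-1}\quad\text{for }\tau>1.
\]
Both $\sup_\tau\tau\kappa(\tau)$ and $\int_0^\infty\kappa\dd\tau$ are $O((1+\abs h)^s)$. We use the first fact for $t<T/2$ and the second for $t>T/2$. This yields $\norm{\Delta_hw_2}_1\lesssim(1+\abs h)^s\,T^{-\beta}$, that is, $T^\beta[w_2]\lesssim1$.

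\step{Term $w_3$.}
We may assume $\int_0^T(1+t)^{k+s}\norm Q_1^2\dd t\le1$. By \eqref{kernel} and the Cauchy--Schwarz inequality,
\[
\norm{w_3}_{(k)}^2\lesssim\int_0^T\frac{m(\tau)^{2-2k}}{(1+t)^{k+s}}\dd t,\qquad[w_3]^2\lesssim\int_0^T\frac{m(\tau)^{2+2s}}{(1+t)^{k+s}}\dd t.
\]
The first integral is bounded: this is clear for $k=1$, and for $k=0$ it follows from $m(\tau)^2\le\tau^{s-1}$. We split the second at $t=T/2$ and use that $m^{2+2s}$ is integrable on $(0,\infty)$:
\[
[w_3]^2\lesssim T^{-1-s}\int_0^T\frac{\mathrm dt}{(1+t)^{k+s}}+T^{-k-s}\lesssim T^{-k-s}=T^{-2\beta}.\qedhere
\]
\end{proof}

\appendix
\section{Necessity of the growth condition}\label{s:growth}

This appendix is not needed for the proof. Suppose that $G$ satisfies Assumption~\ref{ass:G} except for \eqref{growth}, so that $\epsilon:=e_*-\int_1^\infty\sqrt{2G}>0$. We construct data that satisfy \eqref{eps} and violate $c^2\lesssim M_0^{2/3}+1$ at the initial time.

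Fix an odd, monotone function $\bar v$ that equals $\sgn x$ outside a bounded interval and has energy at most $e_*+\epsilon/2$. For large $H$, let $p\ge0$ be a bump that rises from $0$ to $H$ with slope
\[
\sigma(p):=\sqrt{2G(1+p)}+\frac\epsilon{2H}
\]
and then descends symmetrically. Its support has length $O(H^2)$, and
\[
E(1+p)=2\int_0^H\Big(\frac{\sigma(y)}2+\frac{G(1+y)}{\sigma(y)}\Big)\dd y\le2(e_*-\epsilon)+\frac\epsilon2.
\]
Since $\int_0^H\sigma\dd y\lesssim1$, the Cauchy--Schwarz inequality gives $\int_{H/2}^H\sigma^{-1}\dd y\gtrsim H^2$. Hence $d:=\frac12\int p\dd x\sim H^3$.

Let $u_0:=\bar v(\cdot-d)+p$, with the bump placed at the left end of the half-line on which $\bar v(\cdot-d)=1$. Then \eqref{eps} holds. For every $d'$,
\[
\norm{u_0-v_{d'}}_2^2=\norm{\bar v(\cdot-d)-v_{d'}}_2^2+2\int p\,(1-v_{d'})\dd x+\norm p_2^2.
\]
Comparing $d'=c$ with $d'=d$ gives $\norm{\bar v(\cdot-d)-v_c}_2^2\lesssim H$, so $\abs{c-d}\lesssim H$. Therefore $c^2\sim H^6$, whereas $M_0\le\int\abs{x-c}\abs{f_c}\dd x\lesssim H^5$. The bound $c^2\lesssim M_0^{2/3}+1$ thus fails as $H\to\infty$. By continuity of $u-v$ in $L^2$, it also fails at small positive times.

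\end{document}
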